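\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}

\title{Edge counts can usually, but not always, feel the shape of a graphon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of S\'os (2012): the distributions of the number of edges in the random samples of a graphon do not determine the graphon. However, they do determine a generic graphon and every two-step graphon, and they tell apart any two step graphons. The positive results adapt the Vandermonde inversion which Gross used for scenery reconstruction.

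\medskip\noindent\textbf{Keywords}: Graphons; size forcing; infinite Vandermonde matrix.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $(\Omega,\mu)$ is an atomless standard probability space. Its \emph{$k$-sample} is the random graph obtained by drawing independent points $x_1,\dots,x_k$ from $\mu$, and then joining each pair $i,j$ independently with probability $W(x_i,x_j)$. The laws of the samples are encoded by the densities
\[
t(F,W)=\int\prod_{ij\in E(F)}W(x_i,x_j)\,d\mu^{V(F)},
\]
where $F$ is a finite simple graph. Two graphons with the same densities are called \emph{weakly isomorphic}. This happens exactly when they become equal almost everywhere after being pulled back by measure-preserving maps \cite{BCL}. See \cite{Lovasz} for the general theory.

Suppose that an observer does not see the $k$-sample, and is only told its number of edges $X_k(W)$. In 2012, Vera T.\ S\'os asked whether the laws of the variables $X_k(W)$, $k\ge2$, determine $W$ up to weak isomorphism (see \cite{CKP}). The first case was settled by Cs\'oka, and independently by Fox, {\L}uczak and S\'os:

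\begin{thm}[see \cite{CKP}]\label{thm:constant}
If $W$ is constant, and $X_k(U)$ has the same law as $X_k(W)$ for all $k$, then $U=W$ almost everywhere.
\end{thm}

An \emph{$m$-step graphon} is one which is constant on the products $A_i\times A_j$, for some partition of $\Omega$ into $m$ parts of positive measure. Cooley, Kang and Pikhurko \cite{CKP} gave a positive answer for a three-dimensional family inside the four-dimensional space of two-step graphons, along with some related results. As far as we know, the question has remained open in general, and even for two-step graphons.

Problems of a similar kind arise in scenery reconstruction, where a coloring must be recovered from the colors seen along a random path. Building on work of Matzinger and Lember \cite{ML}, Gross \cite{Gross} solves such a problem on the torus as follows. He expands an observable quantity as an infinite sum of powers of certain multipliers, with the unknown spatial correlations as coefficients. He then tunes the parameters so that the multipliers are distinct, inverts the resulting infinite Vandermonde system, and rebuilds the coloring from its correlations. We bring this method to S\'os's question, with the sample size $k$ in the role of time.

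\subsection{Results}

\begin{defn}
Two graphons $U,W$ are \emph{size-equivalent} if $X_k(U)$ and $X_k(W)$ have the same law for every $k\ge2$. A graphon is \emph{size-forcible} if every graphon which is size-equivalent to it is weakly isomorphic to it.
\end{defn}

Our first theorem answers S\'os's question in the negative.

\begin{thm}[Counterexamples]\label{thm:counter}
\leavevmode
\begin{enumerate}
\item There are graphons $W_s$, $s\in[0,1]$, no two of them weakly isomorphic, such that $X_k(W_s)$ has the law of the number of inversions of a uniform permutation of $k$ letters, for all $s$ and $k$.
\item There are two size-equivalent $\{0,1\}$-valued graphons which are not weakly isomorphic.
\item The graphons which are not size-forcible are dense in $L^1$.
\end{enumerate}
\end{thm}

In the other direction, a graphon can be reconstructed if it has a block from which its other parts can be told apart.

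\begin{defn}\label{def:anchored}
A step graphon $W$ with parts $A_0,\dots,A_m$, $m\ge1$, is \emph{anchored} if:
\begin{enumerate}
\item Its value $p$ on $A_0\times A_0$ is its minimum, and every other union of parts $A$ with $W=p$ on $A\times A$ has $\mu(A)<\mu(A_0)$.
\item Its value on $A_0\times A_i$ is $p+w_i$, where $w_1,\dots,w_m$ are positive and rationally independent, and $\max_i w_i<\frac54\min_i w_i$.
\end{enumerate}
\end{defn}

\begin{thm}[Anchored reconstruction]\label{thm:anchored}
Every anchored graphon is size-forcible.
\end{thm}

\begin{cor}[Edge counts can usually feel the shape of a graphon]\label{cor:usually}
\leavevmode
\begin{enumerate}
\item The size-forcible graphons form a dense $G_\delta$ set in the cut metric.
\item Every two-step graphon is size-forcible.
\end{enumerate}
\end{cor}

When both graphons are known to be step graphons, no condition is needed.

\begin{thm}[Step reconstruction]\label{thm:step}
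Any two size-equivalent step graphons are weakly isomorphic.
\end{thm}

\begin{rem}
The numbers of parts in Theorem \ref{thm:step} are arbitrary, and may differ. The theorem does not exclude that a step graphon is size-equivalent to one which is not a step graphon; see Section \ref{sec:open}.
\end{rem}

To prove Theorem \ref{thm:anchored}, we expand the generating function of $X_k$ according to the number of sample points outside the anchor $A_0$. Every configuration of such points contributes the $k$-th power of a multiplier, and its coefficient records the edges among these points. A size-equivalent graphon might have a continuum of multipliers, and we can only control the expansion up to an exponentially small error. We therefore use the following counterpart of the infinite Vandermonde lemma of \cite{Gross}. For a sequence $b_k$, write $\gr(b_k)=\limsup_{k\to\infty}|b_k|^{1/k}$ for its growth rate.

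\begin{lem}[Vandermonde with an error term]\label{lem:vandermonde}
Let $\eta$ be a finite signed measure on $[0,1]$, and let $0<\rho<1$. If $\gr\left(\int\lambda^k\,d\eta(\lambda)\right)\le\rho$, then the restriction of $\eta$ to $(\rho,1]$ is zero.
\end{lem}

\begin{rem}
If $\eta=\sum_jc_j\delta_{\lambda_j}$, its moments form the product of the Vandermonde matrix $(\lambda_j^k)$ with the vector $(c_j)$. Unlike in \cite{Gross}, our generators are real, so the lemma is a standard consequence of Stieltjes inversion.
\end{rem}

Theorem \ref{thm:step} separates the densities by a different choice of parameters, made over a finite field. Theorem \ref{thm:counter} is elementary and needs no inversion. Its third part shows what can happen when the multipliers are not distinct: the points of a block which all look alike from the outside can be rewired without being noticed.

The counterexamples are built in Section \ref{sec:counter}. Section \ref{sec:anchored} proves Theorem \ref{thm:anchored} and its corollary, and Section \ref{sec:step} proves Theorem \ref{thm:step}. Two lemmas are deferred to Section \ref{sec:lemmas}, and some questions are collected in Section \ref{sec:open}.

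\section{Counterexamples}\label{sec:counter}

The idea is to treat one coordinate of $\Omega$ as time, and to charge every edge to its earlier endpoint. Each vertex is then charged a uniformly distributed number of edges, and this can happen for more than one reason. The ingredients are classical: the Lehmer code of a permutation, Bayes' billiard integral, and the equidistribution of crossings and nestings in matchings, which is due to de Sainte-Catherine \cite{dSC} (see also \cite{KZ}).

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(1) Let $\Omega=[0,1]^2$, and write a point as $x=(\tau,u)$, with time $\tau$ and mark $u$. For $\tau<\tau'$, set
\[
W_s(x,x')=W_s(x',x)=\begin{cases}u&\tau<s,\\ \mathbf 1_{\{u'<u\}}&\tau\ge s.\end{cases}
\]
Condition on the times of the $k$ sample points, and label the points so that the times increase. The marks $u_1,\dots,u_k$ remain independent and uniform. Let $D_i$ be the number of neighbors of $i$ among $i+1,\dots,k$, so that $X_k=\sum_iD_i$, and let $r$ be the number of times smaller than $s$.

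For $i\le r$, the variable $D_i$ depends only on $u_i$ and on the coins of the pairs $ij$ with $j>i$. For $0\le l\le k-i$ we have
\[
\pr[D_i=l]=\int_0^1\binom{k-i}{l}u^l(1-u)^{k-i-l}\,du=\frac1{k-i+1}.
\]
For $i>r$ we have $D_i=\#\{j>i:u_j<u_i\}$. Thus $(D_{r+1},\dots,D_k)$ is the Lehmer code of the relative order of $u_{r+1},\dots,u_k$. This code is a bijection from the $(k-r)!$ orders onto $\prod_{i>r}\{0,\dots,k-i\}$. Hence, whatever $r$ is, the variables $D_1,\dots,D_k$ are independent, with $D_i$ uniform on $\{0,\dots,k-i\}$. So the law of $X_k(W_s)$ does not depend on $s$, and for $s=0$ it is the law of the number of inversions. On the other hand,
\begin{equation}\label{eq:randomness}
\iint W_s(1-W_s)=\frac{1-(1-s)^2}{6}
\end{equation}
is strictly increasing in $s$. This integral is unchanged by measure-preserving pullbacks, so it is an invariant of weak isomorphism.

(2) Let $\Omega$ be the set of subintervals of $[0,1]$, with two independent uniform endpoints. Let $U=1$ for the pairs of intervals which cross, i.e.\ intersect with neither containing the other. Let $W=1$ for the pairs which are nested. Both graphons are $0$ elsewhere.

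Condition on the set of left endpoints and the set of right endpoints of $k$ intervals. All pairings of them into intervals are equally likely. Scanning from left to right, each right endpoint therefore closes a uniformly chosen interval among the $n$ open ones. The choices are independent, and the numbers $n$ are fixed by the conditioning. If the $l$-th oldest interval is closed, then it is nested in $l-1$ of the other open intervals, and crosses the remaining $n-l$. Both numbers are uniform on $\{0,\dots,n-1\}$. Every crossing or nested pair is counted once, at its first right endpoint, so $U$ and $W$ are size-equivalent.

Five intervals whose endpoints are ordered as in $(1,4),(3,6),(5,8),(7,10),(2,9)$ induce a $5$-cycle in $U$, and this has positive probability. The samples of $W$ are transitively oriented by inclusion, so they never contain an induced $5$-cycle.

(3) Step graphons are dense in $L^1$. Take one, choose a set $A$ of small positive measure inside one of its parts, and replace the graphon on $A\times A$ by a copy of $W_s$. Condition on which sample points fall in $A$, and on the positions of the other points. The edges inside $A$ are then independent of all the other edges, and by (1) the law of their number does not depend on $s$. The resulting graphons are thus size-equivalent, and by (\ref{eq:randomness}) no two of them are weakly isomorphic.
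\end{proof}

\section{Anchored reconstruction}\label{sec:anchored}

\subsection{Notation and simple properties of the generating function}

A \emph{kernel} is a symmetric measurable function $V:\Omega^2\to[-1,1]$. Define
\[
Z_k(V,z)=\int\prod_{i<j}\bigl(1+zV(x_i,x_j)\bigr)\,d\mu^k=\sum_Fz^{|E(F)|}\,t(F,V),
\]
where the sum is over all graphs on $\{1,\dots,k\}$. For a graphon $W$ and $p\in[0,1]$, conditioning on the sample points gives
\begin{equation}\label{eq:generating}
Z_k(W-p,z)=\e\left[(1-zp)^{\binom k2-X_k(W)}(1-zp+z)^{X_k(W)}\right].
\end{equation}
So this polynomial is the same for size-equivalent graphons.

A measurable set $T$ is \emph{flat} for $V$ if $V=0$ almost everywhere on $T\times T$. The next lemma, proved in Section \ref{sec:lemmas}, finds large flat sets. See \cite{HR} for related statements on independent sets in graphons.

\begin{lem}[Flat sets]\label{lem:flat}
Let $V$ be a kernel, let $S\subseteq\Omega$ be measurable, and let $c>0$ and $0<\eps<1$. Let $E_k$ be the event that at least $\eps k$ of the points $x_1,\dots,x_k$ lie outside $S$. If
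\[
\rho=\gr\Bigl(\e\Bigl[\mathbf 1_{E_k}\exp\Bigl(-c\sum_{i<j}V(x_i,x_j)^2\Bigr)\Bigr]\Bigr)>0,
\]
then there is a flat set $T$ with $\mu(T)\ge\rho$ and $\mu(T\setminus S)>0$.
\end{lem}

Until the end of Section \ref{sec:main}, fix an anchored graphon $W$ and a graphon $U$ which is size-equivalent to it. In the notation of Definition \ref{def:anchored}, put
\[
a=\mu(A_0),\qquad w=\min_iw_i,\qquad\bar w=\max_iw_i.
\]
The letter $V$ stands for either of the kernels $W-p$ and $U-p$. For $0<h\le\frac12$, let
\[
Y_k(h)=Z_k(V,-h).
\]
By (\ref{eq:generating}), this number is the same for both kernels. Computing it from $W-p\ge0$ gives $a^k\le Y_k(h)\le1$. The kernel $U-p$ might take negative values, but their effect is limited:

\begin{prop}\label{prop:pointwise}
For every $k$ and almost every $x_1,\dots,x_k$,
\[
\prod_{i<j}\bigl(1-hV(x_i,x_j)\bigr)\le\exp\Bigl(\frac{hk}2-\frac{h^2}5\sum_{i<j}V(x_i,x_j)^2\Bigr).
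\]
\end{prop}

\begin{proof}
Let $f$ be a bounded probability density on $\Omega$. Jensen's inequality for the measure $(f\mu)^k$ gives
\[
0\ge\log Y_k(h)\ge\binom k2\iint\log\bigl(1-hV(x,y)\bigr)f(x)f(y)-k\int f\log f.
\]
Letting $k\to\infty$, the double integral is at most $0$. Dividing by $h$ and letting $h\to0$, we get $\iint V(x,y)f(x)f(y)\ge0$.

Take a refining sequence of finite partitions of $\Omega$ which generates its $\sigma$-algebra. Let $V_n$ be obtained by averaging $V$ over the products of cells of the $n$-th partition. Choosing $f$ to be the average of the uniform densities on the cells of $x_1,\dots,x_k$, we find that $\sum_{i,j}V_n(x_i,x_j)\ge0$. The diagonal terms are at most $1$, so $\sum_{i<j}V_n(x_i,x_j)\ge-k/2$. By martingale convergence, the same holds almost everywhere for $V$. Now use $\log(1-u)\le-u-u^2/5$, which is valid for $|u|\le\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:anchored}}\label{sec:main}

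Suppose that $S$ is a flat set of measure $a$. For $\boldsymbol y=(y_1,\dots,y_r)\in(S^c)^r$, define the multiplier and the weight
\[
\lambda(\boldsymbol y)=\frac1a\int_S\prod_{i=1}^r\bigl(1-hV(x,y_i)\bigr)\,d\mu(x),\qquad\pi(\boldsymbol y)=\prod_{i<j}\bigl(1-hV(y_i,y_j)\bigr).
\]
Both are strictly positive. Let $\eta_r$ be the image of the measure $\pi\,d\mu^r$ under $\lambda$, with $\eta_0=\delta_1$. Splitting the sample according to the number $r$ of its points outside $S$, we obtain
\begin{equation}\label{eq:expansion}
Y_k(h)=\sum_{r=0}^kT_{r,k},\qquad T_{r,k}=\binom kra^{k-r}\int\lambda^{k-r}\,d\eta_r(\lambda).
\end{equation}
This is the system which we will invert. For $y\notin S$, let $d(y)=\frac1a\int_SV(x,y)\,d\mu(x)$. We call $S$ an \emph{anchor} of $V$ if:
\begin{itemize}
\item[(i)] Almost everywhere, $V\ge0$ on $S\times S^c$ and $d\ge w$ on $S^c$.
\item[(ii)] There is an $a'<a$ such that every flat set $T$ with $\mu(T\setminus S)>0$ has $\mu(T)\le a'$.
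\end{itemize}
By Definition \ref{def:anchored}, $A_0$ is an anchor of $W-p$. Put $\rho_r=1-w+w(1-h)^r$.

\begin{prop}\label{prop:tail}
If $S$ is an anchor of $V$, then for all small enough $h$ and all $0\le R\le4$,
\[
\gr\Bigl(\sum_{r>R}T_{r,k}\Bigr)\le a\rho_{R+1}.
\]
\end{prop}

\begin{proof}
For $v\in[0,1]$, convexity gives $(1-hv)^r\le1-v+v(1-h)^r$. By H\"older's inequality and (i), it follows that $\lambda\le\rho_r$ almost everywhere on $(S^c)^r$. By Proposition \ref{prop:pointwise}, the total mass of $\eta_r$ is at most $e^r$. The terms with $R<r<\eps k$ therefore add up to at most
\[
e^{\eps k}(a\rho_{R+1})^{(1-\eps)k}\sum_{r<\eps k}\binom kr.
\]
As $\eps\to0$, the growth rate of this bound tends to $a\rho_{R+1}$. For each $\eps$, the terms with $r\ge\eps k$ have growth rate at most $e^{h/2}a'$, by Proposition \ref{prop:pointwise}, Lemma \ref{lem:flat} and (ii). For small $h$ we have $e^{h/2}a'\le a\rho_5\le a\rho_{R+1}$.
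\end{proof}

\begin{prop}\label{prop:anchor}
The kernel $U-p$ has an anchor.
\end{prop}

\begin{proof}
Applying Proposition \ref{prop:tail} to $W-p$ with $R=0$, we can fix an $h_0$ such that
\begin{equation}\label{eq:first}
\gr\bigl(Y_k(h_0)-a^k\bigr)\le a(1-h_0w).
\end{equation}
Let $V=U-p$, and let $b$ be the supremum of the measures of its flat sets. Proposition \ref{prop:pointwise} and Lemma \ref{lem:flat}, used with the empty set, give $a\le\gr(Y_k(h))\le e^{h/2}b$ for every $h$. Hence $b\ge a$. With the empty set, the expectation in Lemma \ref{lem:flat} is at least $\mu(T)^k$ for every flat $T$, so the lemma also provides a flat set $S$ of measure $b$. Since $b^k\le Y_k(h_0)$, we get $b=a$ from (\ref{eq:first}).

Let $T$ be flat. The samples with all points in $T$ and with $x_1\notin S$ contribute $\mu(T\setminus S)\mu(T)^{k-1}$ to $Y_k(h_0)-a^k$. So (ii) holds with $a'=a(1-h_0w)$.

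Next, use (\ref{eq:expansion}) with $h=h_0$. Its terms are nonnegative, and for fixed $r\ge1$ the growth rate of $T_{r,k}$ is $a\cdot\operatorname{ess\,sup}\lambda$. Thus $\lambda\le1-h_0w$ almost everywhere on $(S^c)^r$. For $r=1$ this says that $d\ge w$. Finally, let $E\subseteq S^c$ have positive measure. Averaging $\lambda$ over $E^r$ gives
\[
\frac1a\int_S\Bigl(1-\frac{h_0}{\mu(E)}\int_EV(x,y)\,d\mu(y)\Bigr)^rd\mu(x)\le1\qquad\text{for all }r.
\]
Letting $r\to\infty$, we get $\int_EV(x,y)\,d\mu(y)\ge0$ for almost every $x\in S$. As $E$ is arbitrary, $V\ge0$ almost everywhere on $S\times S^c$.
\end{proof}

From now on, $S$ is this anchor. We write $\eta_r^U$ and $\eta_r^W$ for the measures associated with $(U-p,S)$ and $(W-p,A_0)$. By (i), they are supported in $[0,1]$.

\begin{prop}\label{prop:invert}
For all small enough $h$, we have $\eta_r^U=\eta_r^W$ for $r=1,\dots,4$. Moreover, the sets $B_i=\{y\notin S:d(y)=w_i\}$ satisfy $\mu(B_i)=\mu(A_i)$ for $i=1,\dots,m$.
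\end{prop}

\begin{proof}
We have $\rho_{r+1}=1-(r+1)wh+O(h^2)$ and $\bar w<\frac54w$. So for small $h$,
\begin{equation}\label{eq:gap}
\rho_{r+1}<1-r\bar wh,\qquad r=1,\dots,4.
\end{equation}
Suppose that the two measures agree for all indices below $r$. Subtract the two expansions (\ref{eq:expansion}), and apply Proposition \ref{prop:tail} to each with $R=r$. This gives
\[
\gr\Bigl(\int\lambda^k\,d(\eta_r^U-\eta_r^W)\Bigr)\le\rho_{r+1}.
\]
By Lemma \ref{lem:vandermonde}, the two measures agree on $(\rho_{r+1},1]$.

For $r=1$ we have $\lambda=1-hd$. The measure $\eta_1^W$ is concentrated on $(\rho_2,1]$ by (\ref{eq:gap}), and both measures have total mass $1-a$. They are therefore equal. This proves the claim about the sets $B_i$, and shows that $d\le\bar w$ almost everywhere. For $r\ge2$, both kernels then satisfy
\[
\lambda(\boldsymbol y)\ge1-h\sum_id(y_i)\ge1-r\bar wh.
\]
By (\ref{eq:gap}), both measures are concentrated on $(\rho_{r+1},1]$, so they are equal.
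\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anchored}]
Let $V=U-p$. We show that $U$ takes the same values on the partition $S,B_1,\dots,B_m$ as $W$ does on $A_0,\dots,A_m$.

We begin with $S\times B_i$. For $y,y'\in B_i$,
\[
\lambda(y,y')=1-2hw_i+h^2c(y,y'),\qquad c(y,y')=\frac1a\int_SV(x,y)V(x,y')\,d\mu(x)\in[0,1].
\]
Since $\eta_2^U=\eta_2^W$ and $\pi>0$, this number is almost everywhere of the form $(1-hw_j)(1-hw_l)$. Then $|2w_i-w_j-w_l|\le h$. For small $h$, rational independence forces $j=l=i$, so $c=w_i^2$ almost everywhere. As $d=w_i$ on $B_i$, the integral operator $L:L^2(B_i)\to L^2(S)$ with kernel $V-w_i$ satisfies $L^*L=0$. Hence $V=w_i$ almost everywhere on $S\times B_i$.

For a vector $\boldsymbol n=(n_1,\dots,n_m)$ of nonnegative integers, let $I^U_{\boldsymbol n}(h)$ be the integral of $\pi$ over $B_1^{n_1}\times\dots\times B_m^{n_m}$. Define $I^W_{\boldsymbol n}(h)$ in the same way. By the previous paragraph,
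\[
\eta_r^U=\sum_{|\boldsymbol n|=r}\binom r{\boldsymbol n}I^U_{\boldsymbol n}(h)\,\delta_{\lambda_{\boldsymbol n}},\qquad\lambda_{\boldsymbol n}=\prod_i(1-hw_i)^{n_i}=1-h\sum_in_iw_i+O(h^2),
\]
and likewise for $W$. For small $h$, the multipliers $\lambda_{\boldsymbol n}$ with $|\boldsymbol n|\le4$ are distinct, again by rational independence. Proposition \ref{prop:invert} now gives
\begin{equation}\label{eq:colored}
I^U_{\boldsymbol n}(h)=I^W_{\boldsymbol n}(h)\qquad\text{for all }|\boldsymbol n|\le4\text{ and all small }h.
\end{equation}

It remains to read off the blocks $B_i\times B_j$. For this we use the familiar fact that a kernel with zero $4$-cycle density vanishes, as in the theory of quasirandom graphs \cite{CGW}. Let $v_{ij}$ be the value of $W-p$ on $A_i\times A_j$. Let $K=V-v_{ij}$ on $B_i\times B_j$, and let $\theta_{ij}=-h/(1-hv_{ij})$. On this block,
\[
1-hV=(1-hv_{ij})(1+\theta_{ij}K).
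\]
So (\ref{eq:colored}) says that the product of the factors $1+\theta K$, over all pairs of points, has average $1$ whenever at most four points are drawn uniformly from prescribed parts.

Draw all the points from $B_i$. The average is then a polynomial in $\theta_{ii}$ which equals $1$ at infinitely many values, so its nonconstant coefficients vanish. With three points, the coefficient of $\theta_{ii}^2$ shows that $\int_{B_i}K(y,y')\,d\mu(y')=0$ for almost every $y\in B_i$. Consequently, every graph with a vertex of degree $1$ has density zero in $K|_{B_i\times B_i}$. With four points, the only graphs with four edges and no such vertex are the $4$-cycles. Their density is therefore zero, and $K=0$ on $B_i\times B_i$.

Finally, for $i\ne j$, draw two points from $B_i$ and two from $B_j$. Only the four pairs across the parts contribute. The coefficient of $\theta_{ij}^4$ is a positive multiple of
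\[
\int_{B_i\times B_i}\Bigl(\int_{B_j}K(y,x)K(y',x)\,d\mu(x)\Bigr)^2d\mu(y)\,d\mu(y').
\]
It vanishes, and so $K=0$ on $B_i\times B_j$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:usually}}

\begin{proof}
(1) The space of graphons modulo weak isomorphism is compact in the cut metric, the densities are continuous on it, and the cut distance is at most the $L^1$ distance \cite{LS,Lovasz}. Let $N_j$ be the set of graphons which are size-equivalent to some graphon at distance at least $1/j$ from them. By compactness $N_j$ is closed, and the size-forcible graphons form the complement of $\bigcup_jN_j$.

It thus suffices to show that anchored graphons are dense. Start with a step graphon with positive values, and cut out a new part $A_0$ of small measure. Set the graphon equal to $0$ on $A_0\times A_0$, and to rationally independent values $w_i\in[\frac12,\frac35]$ on $A_0\times A_i$. The result is anchored.

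(2) Let $W$ have parts $A_0,A_1$ and values $p_{00},p_{01},p_{11}$. By Theorem \ref{thm:constant} we may assume that $W$ is not constant. Note that $W$ is size-forcible if and only if $1-W$ is.

If $p_{00}\ne p_{11}$, we may assume that $p_{00}<p_{11}$. Then $W$ is anchored at $A_0$ if $p_{00}<p_{01}$, and otherwise $1-W$ is anchored at $A_1$. If $p_{00}=p_{11}$, we may assume that $p_{00}<p_{01}$. Then $W$ is anchored at its larger part, unless both parts have measure $\frac12$.

The remaining symmetric case has a short direct proof, which we include for completeness. Here $W=p+\kappa\sigma(x)\sigma(y)$, where $\kappa\ne0$ and $\sigma$ is a $\pm1$-valued function of mean zero. Let $U$ be size-equivalent to $W$, and put $K=U-p$. We compare the coefficients of $z^l$ in $Z_k(K,z)$ and $Z_k(W-p,z)$.

The pair $(k,l)=(3,2)$ gives $\int K(x,y)\,d\mu(y)=0$ for almost every $x$. So graphs with a vertex of degree $1$ have density zero in $K$. Writing $K_4^-$ for $K_4$ minus an edge, the pairs $(4,4)$, $(4,5)$ and $(5,5)$ then give in turn
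\[
t(C_4,K)=\kappa^4,\qquad t(K_4^-,K)=0,\qquad t(C_5,K)=\kappa^5.
\]
The eigenvalues $\nu_i$ of $K$ thus satisfy $\sum\nu_i^4=\kappa^4$ and $\sum\nu_i^5=\kappa^5$. Since $|\sum\nu_i^5|\le\max|\nu_i|\sum\nu_i^4$, there is just one nonzero eigenvalue, and it equals $\kappa$. Hence $K=\kappa f(x)f(y)$, with $\int f=0$ and $\int f^2=1$. Now $t(K_4^-,K)=0$ gives $\int f^3=0$. For $(k,l)=(5,6)$, the only graphs with no vertex of degree $1$ or $3$ are two triangles sharing a vertex, so $\int f^4=1$. Therefore $f$ is $\pm1$-valued with mean zero, and $U$ is weakly isomorphic to $W$.
\end{proof}

\section{Step reconstruction}\label{sec:step}

The coefficients of $Z_k$ add up the densities of many different graphs. We choose $k$ so that, modulo a prime, the sample collapses into a few clumps of points. As in Lucas' theorem on binomial coefficients, the clumps correspond to the digits of $k$. The edges between different pairs of clumps then come with distinct exponents, and can be separated.

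\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $U,W$ be size-equivalent step graphons. Suppose that $\delta=t(F,U)-t(F,W)\ne0$ for some graph $F$ on $\{1,\dots,n\}$. Consider the subring of $\mathbb R$ generated by the values of $U$ and $W$, the measures of their parts, and $1/(2\delta)$. A field which is finitely generated as a ring is finite. So the quotient of our ring by a maximal ideal is a finite field $\mathbb F_q$, in which $\delta\ne0$ and $q$ is odd. All the computations below take place over $\mathbb F_q$.

Let $m_i=q^{4^i}$ and $k=m_1+\dots+m_n$. We will write $t(F,W)$ as a signed sum of coefficients of $Z_k(W,z)$, in a way which depends only on $F$ and $q$. The same formula then holds for $U$. Since $Z_k(U,z)=Z_k(W,z)$ by (\ref{eq:generating}), this contradicts $\delta\ne0$.

Let the parts of $W$ have measures $\alpha_b$, let its values be $W_{bc}$, and put $P_{bc}=1+W_{bc}z$. Grouping the samples by the numbers $l_b$ of their points in the parts, we see that $Z_k(W,z)$ is the image of the polynomial $(\sum_by_b)^k$ under the linear map
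\[
\prod_by_b^{l_b}\ \mapsto\ \prod_b\alpha_b^{l_b}P_{bb}^{\binom{l_b}2}\prod_{b<c}P_{bc}^{l_bl_c}.
\]
Over $\mathbb F_q$ we have $(\sum_by_b)^k=\prod_i\sum_by_b^{m_i}$ and $\alpha_b^{m_i}=\alpha_b$. Therefore
\begin{equation}\label{eq:clumps}
Z_k(W,z)=\sum_\phi\ \prod_i\alpha_{\phi(i)}\cdot\prod_iP_{\phi(i)\phi(i)}^{\binom{m_i}2}\prod_{j<i}P_{\phi(i)\phi(j)}^{m_im_j},
\end{equation}
where $\phi$ runs over all maps from $\{1,\dots,n\}$ to the set of parts. Next,
\[
P_{bc}^{q^r}=1+W_{bc}z^{q^r},\qquad m_im_j=q^{4^i+4^j},\qquad\binom{m_i}2=\frac{q-1}2\sum_{4^i\le r<2\cdot4^i}q^r.
\]
The ranges $[4^i,2\cdot4^i)$ are disjoint, and the numbers $r_{ij}=4^i+4^j$ with $j<i$ are distinct. So for each $\phi$, the product of the $P$'s in (\ref{eq:clumps}) has the form $\prod_rg_r(z^{q^r})$, where each $g_r$ is a polynomial with constant term $1$ and degree at most $\frac{q+1}2\le q-1$. By the uniqueness of expansions in base $q$, for every finite set $Q$ of indices, the coefficient of $z^{\sum_{r\in Q}q^r}$ in this product is $\prod_{r\in Q}g_r'(0)$.

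For $j<i$, both $r_{ij}$ and $r_{ij}+1$ lie in $[4^i,2\cdot4^i)$. The latter is odd, so it is not of the form $r_{i'j'}$. Hence
\[
g_{r_{ij}}'(0)=W_{\phi(i)\phi(j)}+\tfrac{q-1}2W_{\phi(i)\phi(i)},\qquad g_{r_{ij}+1}'(0)=\tfrac{q-1}2W_{\phi(i)\phi(i)}.
\]
The difference of these two numbers is $W_{\phi(i)\phi(j)}$. Multiplying the differences over the edges of $F$, expanding, and summing over $\phi$, we get
\[
t(F,W)=\sum_{D\subseteq E(F)}(-1)^{|D|}\,\bigl[z^{N(D)}\bigr]Z_k(W,z),\qquad N(D)=\sum_{ij\in E(F)\setminus D}q^{r_{ij}}+\sum_{ij\in D}q^{r_{ij}+1},
\]
where $[z^N]$ denotes the coefficient of $z^N$. This is the required formula.
\end{proof}

\section{Proofs of Lemmas \ref{lem:vandermonde} and \ref{lem:flat}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:vandermonde}]
The function $G(z)=\int(z-\lambda)^{-1}d\eta(\lambda)$ is holomorphic outside $[0,1]$. For $|z|>1$ it equals $\sum_kz^{-k-1}\int\lambda^kd\eta$. By assumption, this series converges for $|z|>\rho$. The set $\{|z|>\rho\}\setminus[0,1]$ is connected, so the series extends $G$ holomorphically across $(\rho,1]$, with real values there. If $\rho<\alpha<\beta$ are not atoms of $\eta$, the Stieltjes inversion formula gives
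\[
\eta\bigl((\alpha,\beta)\bigr)=-\frac1\pi\lim_{\eps\downarrow0}\int_\alpha^\beta\operatorname{Im}G(x+i\eps)\,dx=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Put $J=V^2$. For a kernel $H$, let $\langle H\rangle_k$ be the average of $H(x_i,x_j)$ over the pairs $i<j$. Fix $\gamma>0$. The samples with $\langle J\rangle_k>\gamma$ contribute at most $e^{-c\gamma\binom k2}$ to the expectation, so
\[
\gr\bigl(\pr[E_k,\ \langle J\rangle_k\le\gamma]\bigr)\ge\rho.
\]
Choose $\theta>0$ with $2e^{-\theta\gamma}<\rho^2$. Then choose a finite partition of $\Omega$ which refines $\{S,S^c\}$, such that the average $J'$ of $J$ over the products of its cells satisfies $\|J-J'\|_1\le e^{-\theta}$. In particular, $\iint e^{\theta|J-J'|}\le2$.

Following Hoeffding \cite{Hoeffding}, write $\langle|J-J'|\rangle_k$ as an average, over all orderings of the points, of averages over $\lfloor k/2\rfloor$ disjoint pairs. The inequalities of Markov and Jensen then give
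\[
\pr\bigl[\langle|J-J'|\rangle_k>\gamma\bigr]\le(2e^{-\theta\gamma})^{\lfloor k/2\rfloor}.
\]
This has growth rate smaller than $\rho$, and so $\gr(\pr[E_k,\ \langle J'\rangle_k\le2\gamma])\ge\rho$.

The last event depends only on the numbers of points in the cells. By Sanov's theorem for finite alphabets \cite[Section 2.1]{DZ}, there is a probability density $f_\gamma$, constant on the cells, such that
\[
\int f_\gamma\log f_\gamma\le\log\frac1\rho,\qquad\int_{S^c}f_\gamma\ge\eps,\qquad\iint J(x,y)f_\gamma(x)f_\gamma(y)\le3\gamma.
\]
In the third inequality we replaced $J'$ by $J$, which is allowed because $f_\gamma$ is constant on the cells.

By the first inequality, the densities $f_\gamma$ are uniformly integrable, and so are the products $f_\gamma(x)f_\gamma(y)$. Along a sequence $\gamma\to0$, the densities converge weakly in $L^1$ to a density $f$. The products then converge weakly to $f(x)f(y)$, since their integrals over rectangles converge. Entropy is weakly lower semicontinuous, so
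\[
\int f\log f\le\log\frac1\rho,\qquad\int_{S^c}f\ge\eps,\qquad\iint J(x,y)f(x)f(y)=0.
\]
Thus $T=\{f>0\}$ is flat, and $\mu(T\setminus S)>0$. By Jensen's inequality $\int f\log f\ge\log(1/\mu(T))$, so $\mu(T)\ge\rho$.
\end{proof}

\section{Other directions and open questions}\label{sec:open}

Theorem \ref{thm:anchored} handles all competitors but only some step graphons, while Theorem \ref{thm:step} handles all step graphons but only step competitors.

\begin{question}
Is every step graphon size-forcible?
\end{question}

The graphons of Section \ref{sec:counter} have jumps, which come from comparing the coordinates of two points.

\begin{question}
Can two real-analytic graphons on $[0,1]$ be size-equivalent without being weakly isomorphic?
\end{question}

Finally, the observer could watch a single sample grow, one vertex at a time. This is closer to scenery reconstruction, where the entire trace is seen.

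\begin{question}
Does the joint law of the edge counts $(X_2,X_3,\dots)$ of the nested samples determine every graphon?
\end{question}

\end{document}
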